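\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Laws}{\mathcal{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Bal}{\mathrm{Bal}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
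\newcommand{\qstart}{\mathsf{start}}
\newcommand{\qhalt}{\mathsf{halt}}
\newcommand{\qend}{\mathsf{end}}

\title{The three-point distance problem via computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aldous, Blanc and Curien asked which laws arise as the joint law of the distances between three or more independent samples from a separable measured metric space. We show that, in contrast with the case of two samples, these laws admit no Borel description. Already among laws on a fixed finite set of integer distances, every analytic subset of $[0,1]$ occurs as the set of realizable laws along a line segment. Deciding whether a rational law is realizable is $\Sigma^1_1$-complete, and the problem stays undecidable for compact spaces and for approximate realization. There is also no Borel description for laws with density, or for samples from Hilbert space.
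\end{abstract}

\section{Introduction}

\subsection{The problem}

A \emph{measured metric space} $(S,d,\mu)$ is a complete separable metric space with a Borel probability measure. Its \emph{$n$-point law} is the law of the vector of distances
\[
(d_{ij})_{1\le i<j\le n},\qquad d_{ij}=d(X_i,X_j),
\]
where $X_1,\dots,X_n\sim\mu$ are independent. If this law is $\theta$, then the space \emph{achieves} $\theta$, and $\theta$ is called \emph{feasible}. A weak limit of feasible laws is called \emph{approximable}. The \emph{$n$-point distance problem} is to describe the feasible laws.

The problem is due to Aldous, Blanc and Curien \cite{ABC}, and so far the work on it has concerned $n=2$. There, the support of a feasible law must contain $0$. This condition is sufficient for finitely supported laws \cite{ABC}, for all discrete laws by a theorem of Gross \cite{Gross}, and for all atomless laws by a theorem of Th\"ale and Tuchel \cite{TT}. Aldous, Blanc and Curien presented the case $n=2$ as the beginning of a program, motivated by statistics: find the possible three-point laws, and in general find how the $n$-point law constrains the $(n+1)$-point law. The three-point question is raised again in \cite{TT}. This paper treats every $n\ge3$.

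\subsection{Examples}

Here are some of the things that happen when $n=3$. The last two contain, on a small scale, the mechanisms behind our proofs.
\begin{enumerate}
\item \textbf{Inequalities}. A feasible law is symmetric under permuting the samples and is supported on triples satisfying the triangle inequality. It also obeys nonlinear constraints. For instance, conditioning on $X_1$ gives $\E[f(d_{12})f(d_{13})]\ge(\E f(d_{12}))^2$ for every bounded measurable $f$.

\item \textbf{Arithmetic constraints}. Suppose that all nonzero distances equal $1$, and that the points have masses $p_i>0$. The three-point law is determined by $a=\sum p_i^2$ and $b=\sum p_i^3$. Since $b-a^2=\sum p_i(p_i-a)^2$, the feasible laws on the parabola $b=a^2$ are those for which $1/a$ is a positive integer.

\item \textbf{An approximable law which is not feasible}. In the previous example, take one point of mass $\frac12$ and $m$ points of mass $\frac1{2m}$. Then $(a,b)\to(\frac14,\frac18)$ as $m\to\infty$. The limit is not feasible, since $a=\frac14$ forces $\max p_i<\frac12$ and hence $b<\frac18$. Half of the mass has turned into dust, for which a separable space has no room.
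\end{enumerate}

\subsection{Results}

Let $\Laws_{n,N}$ be the finite-dimensional simplex of probability laws on $\{0,1,\dots,N\}^{\binom n2}$. A law in $\Laws_{2,N}$ is feasible exactly when it gives positive mass to $0$. For general $n$, it is easy to see that the approximable laws in $\Laws_{n,N}$ form a closed set, and that the feasible laws form an \emph{analytic} set, that is, a projection of a Borel set (see Section \ref{sec:decide}). Our main result is that for $n\ge3$, their affine sections obey no other restriction.

\begin{thm}\label{thm:universal}
For every $n\ge3$ and $k\ge1$ there is an integer $N$ with the following property. Let $K\subseteq[0,1]^k$ be closed and let $A\subseteq K$ be analytic. Then there is an injective affine map $t\mapsto\theta_t$ from $[0,1]^k$ to $\Laws_{n,N}$ such that
\[
\{t\mid\theta_t\text{ is feasible}\}=A,\qquad\{t\mid\theta_t\text{ is approximable}\}=K.
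\]
Moreover, all the laws $\theta_t$ have the same $(n-1)$-point marginal, and this marginal is feasible. \hyperref[sec:universal]{(proof $\nearrow$)}
\end{thm}

Some analytic subsets of $[0,1]$ are not Borel \cite[Theorem 14.2]{Kechris}. Thus \emph{the feasible three-point laws do not form a Borel set}, even when the two-point law is fixed and finitely supported. No countable combination of inequalities, support conditions or limiting conditions can describe them. In this sense the $n$-point distance problem has a negative answer for every $n\ge3$.

One may still hope for an algorithm which tests a single, explicitly given law. The second theorem rules this out and gives the exact complexity.

\begin{thm}\label{thm:decide}
For every $n\ge3$ there is an integer $N$ such that, among the laws in $\Laws_{n,N}$ with rational probabilities,
\begin{enumerate}
\item the set of laws achieved by a compact space is $\Sigma^0_1$-complete;
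\item the set of approximable laws is $\Pi^0_1$-complete;
\item the set of feasible laws is $\Sigma^1_1$-complete. \hyperref[sec:decide]{(proof $\nearrow$)}
\end{enumerate}
\end{thm}

Completeness is with respect to computable many-one reductions. The first two sets are thus equivalent to the halting problem and to its complement. The third is equivalent to deciding whether a computable tree of integer sequences has an infinite branch, and cannot be defined in first-order arithmetic.

The main conjecture of \cite{ABC}, proved in \cite{TT}, was that every two-point law with a density and with $0$ in its support is feasible. For three points, neither a density nor Euclidean geometry restores a Borel description.

\begin{thm}\label{thm:density}
Let $n\ge3$ and let $A\subseteq[0,1]$ be analytic. There are compactly supported probability densities $f_0,f_1$ on $[0,\infty)^{\binom n2}$ such that the law with density $(1-t)f_0+tf_1$ is achieved by a measure on the Hilbert space $\ell^2$ when $t\in A$, and is not feasible when $t\in[0,1]\setminus A$. \hyperref[sec:density]{(proof $\nearrow$)}
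\end{thm}

The closest earlier results that we know of come from extremal combinatorics. Hatami and Norin proved that linear inequalities between subgraph densities are undecidable \cite{HN11}, and that a projection of a hyperplane section of a region of subgraph densities can contain a nowhere differentiable curve as part of its boundary \cite{HN19}. Cooper, Kr\'al' and Martins \cite{CKM} proved a universality theorem for finitely forcible graphons, and Li and Liu \cite{LL} encoded Turing machines in hypergraph Tur\'an problems. Our setting differs in three ways. We may only look at triples of points. We have to prescribe \emph{every} statistic of these triples, so unknown quantities cannot be projected away. Finally, the set that we study is not closed.

Several ingredients are borrowed. The use of connected patterns and disjoint unions to obtain an open set of statistics goes back to Erd\H{o}s, Lov\'asz and Spencer \cite{ELS}. Forcing structure by a vanishing sum of squares is standard for graph limits \cite{LS}, as is the simulation of computation by piecewise affine maps in dynamics \cite{KCG}. Harel \cite{Harel} used recurrence conditions to prove $\Sigma^1_1$-hardness, and we exclude periodic orbits with a device of Kari \cite{Kari}.

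\section{Proof of Theorem \ref{thm:universal}}\label{sec:universal}

The plan is to store a run of a nondeterministic program in the masses of the points of a countable space, in such a way that the three-point law certifies that the run is legal. There are two difficulties. The first is that $\theta_t$ has to be written down without knowing the run, or even whether one exists. We handle this by hiding the run among finitely many unrelated runs, scaled so that the combined statistics depend on the input alone. The second is that legality is a closed condition, whereas $A$ need not be Borel. For this we give the program a debt, which it can repay in full only if it accepts. An unpaid debt would have to be covered by dust, as in the third example.

\begin{defn}\label{def:machine}
A \emph{machine} $M$ with $k$ inputs has a finite set $Q$ of states, among them two distinct states $\qstart$ and $\qhalt$; $r\ge k$ registers with values in $[0,1]$; and finitely many \emph{instructions}, some of which are designated as \emph{checkpoints}. An instruction $e$ has a source $q\ne\qhalt$, a target $q'$, and a polytope $P_e\subseteq[0,1]^r\times[0,1]^r$ defined by finitely many weak affine inequalities with rational coefficients. A \emph{step} is a triple $(e,x,x')$ with $(x,x')\in P_e$. It leads from the configuration $(q,x)$ to the configuration $(q',x')$.

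A \emph{run} on the input $t\in[0,1]^k$ is a sequence of consecutive steps which begins at $(\qstart,(t,1,\dots,1))$ and either is infinite or ends in the state $\qhalt$. A sequence which gets stuck elsewhere is not a run. A run is \emph{accepting} if it is finite or uses checkpoints infinitely often. We write
\[
\Fin(M)\subseteq\Acc(M)\subseteq\Run(M)
\]
for the sets of inputs which have a finite run, an accepting run, and some run, respectively.
\end{defn}

\begin{prop}\label{prop:simulation}
Let $n\ge3$, and let $M$ be a machine with $k$ inputs such that $\{0,1\}^k\subseteq\Fin(M)$. There are an integer $N$ and an injective affine map $t\mapsto\theta_t$ from $[0,1]^k$ to $\Laws_{n,N}$, with rational coefficients and constant $(n-1)$-point marginal, such that
\begin{align*}
\theta_t\text{ is achieved by a compact space}&\iff t\in\Fin(M),\\
\theta_t\text{ is feasible}&\iff t\in\Acc(M),\\
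\theta_t\text{ is approximable}&\iff t\in\Run(M).
\end{align*}
\end{prop}

We first deduce the theorem, which is a matter of programming. A register holding $2^{-j}$ acts as a counter with value $j$: it is incremented by $x'=x/2$, decremented by $x'=2x$, and tested for zero by the alternatives $x=1$ and $x\le\frac12$. Programs with finitely many counters compute all partial recursive functions \cite{Minsky}, so a machine may use any algorithm on integers as a subroutine.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Every analytic set is obtained from closed sets by the Suslin operation \cite[Theorem 25.7]{Kechris}. Indexing sequences of positive integers by their partial sums, we may therefore write
\[
A=\bigcup_{\omega}\bigcap_{m\ge1}C_{\omega|m},
\]
where $\omega$ ranges over the infinite strictly increasing sequences of positive integers, $\omega|m$ is the word formed by the first $m$ terms, and the sets $C_{\omega|m}\subseteq[0,1]^k$ are closed.

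Call a subset of $[0,1]^k$ a \emph{window} if it is defined by finitely many inequalities $t_a<b$ or $t_a>b$, with $b\in[0,1]$ dyadic. Enumerate the windows computably. They form a base of the topology, so $t$ belongs to a closed set if and only if it avoids every window disjoint from that set. A machine can \emph{demand} that $t$ avoid a given window. It chooses one of the defining inequalities, builds $b=i2^{-j}$ in a register by $i$ additions of $2^{-j}$, and uses an instruction which requires the opposite weak inequality.

Let $O\subseteq\N=\{1,2,\dots\}$ record, in a fixed computable coding, which windows are disjoint from $K$ and which are disjoint from each $C_\nu$. Arrange the coding so that $1\in O$ and $2\notin O$, and put $u_O=\sum_{i\in O}2\cdot3^{-i}\in(0,1)$. Given $u_O$, a machine can look up whether $i\in O$. It copies $u_O$ to a spare register $v$ and repeatedly applies $v'=3v$ or $v'=3v-2$. Each time exactly one of these keeps $v$ in $[0,1]$, and at the $i$-th application it is the second one if and only if $i\in O$.

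Now let $M$ be the following machine with the $k+1$ inputs $(t,u)$. If $u=0$ or $u=1$, it may halt at once. Its other option is to start with the empty word $\nu$ and perform rounds $m=1,2,\dots$, each consisting of two parts.
\begin{enumerate}
\item Either leave $\nu$ unchanged, or append $m$ to $\nu$ and use a checkpoint.
\item Go over the first $m$ windows. Whenever $u$ records that the window is disjoint from $K$, or from $C_{\nu'}$ for a nonempty initial segment $\nu'$ of $\nu$, demand that $t$ avoid it.
\end{enumerate}
When $u=u_O$, each round either ends or gets stuck after finitely many steps. A sequence of choices in the first part can be completed to a run if and only if $t$ lies in $K$ and in $C_\nu$ for every nonempty word $\nu$ that is built. Since the machine may never append anything, $(t,u_O)\in\Run(M)$ if and only if $t\in K$. Likewise, $(t,u_O)\in\Acc(M)$ if and only if $t\in K\cap A=A$.

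The machine $M$ depends only on $k$, and it has a finite run on each corner of $[0,1]^{k+1}$. Apply Proposition \ref{prop:simulation} and restrict the resulting map to $u=u_O$. The common marginal is feasible because the laws at the corners are.
\end{proof}

The rest of the section proves Proposition \ref{prop:simulation}. Fix $n$ and $M$ as in its statement. We pass from runs to weighted graphs, and then from graphs to metric spaces.

\subsection{Adding a debt}

We extend $M$ to a system $\widehat M$ of instructions of the same form. Its states are those of $Q$, together with $c_0,\dots,c_{n-1}$ and $\qend$. Besides the registers of $M$, it has a clock $\sigma$, a debt $y$, a floor $h$ for the debt, an escape threshold $\eta$, and a register $z$ which prevents cycles. In the following list of instructions, a register which is not updated keeps its value.
\begin{enumerate}
\item \textbf{Opening}. For $0\le i\le n-2$, the instruction $e_i$ leads from $c_i$ to $c_{i+1}$ and requires all registers to be $0$. There is a second, \emph{marked} copy $e_0^*$ of $e_0$. The instruction $e_{n-1}$ leads from $(c_{n-1},0)$ to $\qstart$. It sets the registers of $M$ to $(t,1,\dots,1)$ for an arbitrary $t\in[0,1]^k$, gives $\eta$ an arbitrary value, and sets $\sigma=2^{-n}$ and $y=h=z=1$.
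\item \textbf{Computing}. Each instruction of $M$ acts as before on the state and on the registers of $M$, and halves $\sigma$. If it is a checkpoint, it also halves $h$.
\item \textbf{Escaping}. From each $q\in Q\setminus\{\qhalt\}$ there is an instruction to $\qhalt$, which requires $\sigma\le\eta$ and halves $\sigma$.
\item \textbf{Paying}. For each $q\in Q$ there are two instructions from $q$ to $q$. Both set $y'=y-\sigma$; one sets $z'=2z$ and the other $z'=z/3$. They require $z,z'\ge\frac16$, and if $q\ne\qhalt$ they also require $y'\ge h$.
\item \textbf{Closing}. One instruction leads from $\qhalt$ to $\qend$ and requires $y=0$.
\end{enumerate}
For every $z\in[\frac16,1]$, one of $2z$ and $z/3$ lies in $[\frac16,1]$, so $z$ never obstructs a payment.

A run of $\widehat M$ begins at $(c_0,0)$ and either is infinite or ends in the state $\qend$. Its \emph{input} is the pair $(t,\eta)$ chosen by $e_{n-1}$. It is \emph{marked} if it begins with $e_0^*$. Put $\rho_e=1$ for the paying instructions and $\rho_e=\frac12$ for all others. We number the steps from $0$ and give step $i$ a \emph{scale} $s_i$, where $s_0=1$ and $s_{i+1}=\rho_es_i$ if step $i$ uses $e$. Just before a step $i\ge n$ we have
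\begin{equation}\label{eq:invariant}
\sigma=s_i,\qquad y=1-\sum_{j<i,\ \text{step $j$ pays}}s_j,\qquad y,h\in\sigma\Z .
\end{equation}
A run is \emph{full} if the scales of its paying steps sum to $1$.

\begin{prop}\label{prop:debt}
The system $\widehat M$ has the following properties.
\begin{enumerate}
\item In every run, the scales of the paying steps sum to at most $1$, and all the scales sum to at most $3$. Finite runs are full.
\item A nonempty sequence of consecutive paying steps, whether or not it is part of a run, cannot return to its initial configuration.
\item There is a finite run, a full run, or some run on the input $(t,0)$ if and only if $t$ belongs to $\Fin(M)$, $\Acc(M)$, or $\Run(M)$, respectively.
\item Let $R$ be an infinite run on $(t,\eta)$. Then $s_m\to0$. For each $m\ge n$ there is a finite run $R_m$ on $(t,\eta_m)$, where $\eta_m=\max(\eta,s_m)$, whose first $m$ steps are those of $R$ with the input $\eta$ replaced by $\eta_m$.
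\end{enumerate}
\end{prop}

\begin{proof}
Item 1 follows from \eqref{eq:invariant}, since $y\ge0$, closing requires $y=0$, and the scales of the non-paying steps are $1,\frac12,\frac14,\dots$. Item 2 holds because such a sequence multiplies $z\ne0$ by $2^a3^{-b}\ne1$.

Consecutive paying steps in a run lower $y$ by the same positive amount, so there are only finitely many of them in a row. Hence an infinite run has infinitely many non-paying steps, never visits $\qhalt$, and satisfies $s_m\to0$. To obtain $R_m$, follow $R$ for $m$ steps, escape, pay until $y=0$, and close. This is possible by \eqref{eq:invariant}, and proves item 4.

For item 3, note that a run with $\eta=0$ cannot escape. Its computing steps therefore form a run of $M$, which is finite exactly when the original run is. If the run is infinite, then $y\ge h$ at all times. So if it is also full, then $h\to0$, and it uses checkpoints infinitely often. Conversely, take a run of $M$ and prefix it with the opening. After each checkpoint pay until $y=h$, and on reaching $\qhalt$ pay until $y=0$ and close. By \eqref{eq:invariant} this gives a run of $\widehat M$, which is full if the original run was accepting and finite if it was finite.
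\end{proof}

\subsection{Hiding a run in a graph}

For each instruction $e$ of $\widehat M$, fix a finite set $F_e$ of rational affine functions of $(x,x')$ such that $P_e=\{f\ge0\text{ for all }f\in F_e\}$. From now on $x$ and $x'$ include all the registers of $\widehat M$. We include in $F_e$ the constant $1$, as well as $\xi$ and $1-\xi$ for every coordinate function $\xi$, and we take $F_{e_0^*}=F_{e_0}$. A \emph{label} is a triple $(e,f,i)$ consisting of an instruction $e$, a function $f\in F_e$ and a \emph{phase} $i\in\Z/3\Z$. Let $\Lambda$ be the set of labels.

By a \emph{graph} we mean a finite or countable simple graph in which each vertex $v$ has a label $\ell(v)\in\Lambda$ and a weight $p(v)\ge0$, with finite total weight. The graph $\lambda G$ is obtained from $G$ by multiplying all weights by $\lambda$.

\paragraph{Statistics}
The \emph{type} of a tuple $(v_1,\dots,v_j)$ of vertices records the labels of its entries, which entries are equal, and which are adjacent. We call $j$ the \emph{order} of the type. A type is \emph{connected} if the relation ``equal or adjacent'' connects all the entries. Put
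\[
\Phi_\tau(G)=\sum_{(v_1,\dots,v_j)\text{ of type }\tau}p(v_1)\cdots p(v_j),
\]
and let $\Phi(G)$ be the finite vector of the numbers $\Phi_\tau(G)$, over the connected types of order at most $n$. This vector is additive under disjoint unions, and passing from $G$ to $\lambda G$ multiplies its coordinates of order $j$ by $\lambda^j$. Furthermore:
\begin{itemize}
\item[($*$)] For every type $\tau$ of order $j\le n$, the number $\Phi_\tau(G)$ is a fixed integer polynomial in $\Phi(G)$, in each monomial of which the orders of the factors add up to $j$.
\end{itemize}
Indeed, the product of the statistics of the connected components of $\tau$ equals $\Phi_\tau(G)$ plus a sum of statistics of types of order $j$ with fewer components. So ($*$) follows by induction on the number of components.

\paragraph{The graph of a run}
Let $R$ be a run of $\widehat M$. If its step $i$ is $(e,x,x')$, we form a \emph{block} with one vertex for each $f\in F_e$, having label $(e,f,i\bmod3)$ and weight $s_if(x,x')$. Two distinct vertices are adjacent if they lie in the same block or in consecutive blocks. Call the resulting graph $G(R)$. By Proposition \ref{prop:debt}, its total weight is bounded uniformly in $R$.

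In any graph, write $v\approx v'$ if the two vertices are equal, or are adjacent and have the same phase. Write $v\to v'$ if they are adjacent and the phase of $v'$ is that of $v$ plus one.

\begin{defn}\label{def:chain}
A graph is a \emph{chain graph} if the following conditions hold.
\begin{enumerate}
\item The relation $\approx$ is an equivalence relation. Distinct equivalent vertices have the same instruction and different functions.
\item If $v\to v'$, then for every $v''$ we have $v\to v''\iff v''\approx v'$, and $v''\to v'\iff v''\approx v$.
\item All vertices with the instruction $e_0^*$ have phase $0$ and are equivalent to each other.
\end{enumerate}
\end{defn}

These conditions can be checked on the induced subgraphs with at most three vertices. We call the equivalence classes of a chain graph \emph{blocks}. By the second condition, $\to$ is a relation between blocks, under which each block has at most one successor and at most one predecessor. In particular, the neighbours of a vertex have distinct labels. A finite disjoint union of graphs $\lambda G(R)$ is a chain graph provided that at most one of the runs is marked.

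The next proposition says that a full run can be padded so that the statistics reveal its input and nothing else.

\begin{prop}\label{prop:hide}
There are $\eps>0$ and an affine map $\varphi(t,\eta)$ with rational coefficients, whose coordinates of order less than $n$ are constant, with the following property. For every full marked run $R^*$, with input $(t,\eta)$ say, there are finitely many finite unmarked runs $R^{(j)}$ and numbers $\lambda_j>0$ such that the chain graph
\begin{equation}\label{eq:padded}
G=\eps G(R^*)\sqcup\bigsqcup_j\lambda_jG(R^{(j)})
\end{equation}
has total weight $\frac13$ and satisfies $\Phi(G)=\varphi(t,\eta)$.
\end{prop}

\begin{proof}
For an unmarked run $R$, put $\gamma_R(\lambda)=\Phi(\lambda G(R))$. Let $\mathcal F$ be the set of nonempty finite sums of vectors $\gamma_R(\lambda)$, where $\lambda>0$ and $R$ is a finite unmarked run on any input. Let $V$ be the linear span of $\mathcal F$. It is nonzero since $\Fin(M)\ne\emptyset$.

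\textbf{Rational points are dense in $V$}: The finite runs with a given sequence of instructions form a rational polytope, parametrized by the values of the registers. The vector $\gamma_R(\lambda)$ is a polynomial with rational coefficients in these values and in $\lambda$. Rational points are dense in a rational polytope, so $V$ is spanned by rational vectors.

\textbf{The set $\mathcal F$ has interior in $V$}: For finite $R$, the curve $\gamma_R$ is polynomial, lies in $V$, and has $\gamma_R(0)=0$. Therefore the derivatives $\gamma_R'(\lambda)$, over all finite unmarked $R$ and all $\lambda>0$, span $V$. Choose a basis $\gamma'_{R^{(j)}}(\lambda_j)$ among them, where the same run may be used more than once. The map $(a_j)\mapsto\sum_j\gamma_{R^{(j)}}(a_j)$ sends positive vectors into $\mathcal F$, and its derivative at $(\lambda_j)$ is an isomorphism onto $V$. The inverse function theorem gives the claim.

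Fix a rational point $g$ in the interior of $\mathcal F$ relative to $V$. Multiplying the coordinates of order $j$ by $\lambda^j$, for all $j$, is an invertible linear map which sends $\mathcal F$ onto itself. Using a suitable rational $\lambda>0$, we may assume that the coordinates of $g$ of order $1$ sum to $\frac13$.

\textbf{Full runs have their statistics in $V$}: Let $R$ be an infinite full unmarked run, and let $R_m$ be as in Proposition \ref{prop:debt}. Write $y_m$ for the debt after $m$ steps. In both runs, the scales of the steps from $m$ onwards sum to at most $2s_m+y_m$, which tends to $0$ because $R$ is full. The first $m$ blocks of $G(R)$ and $G(R_m)$ have the same labels, and their weights differ in total by $O(\eta_m-\eta)$, which also tends to $0$. Since the total weights are bounded, $\gamma_{R_m}(\lambda)\to\gamma_R(\lambda)$. Thus $\gamma_R(\lambda)\in V$ for all $\lambda>0$.

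As $\eps\to0$, we have $\gamma_R(\eps)=O(\eps)$ uniformly in $R$. We can therefore fix a rational $\eps>0$ such that
\begin{equation}\label{eq:room}
g-\gamma_R(\eps)\in\mathcal F\qquad\text{for every full unmarked run }R.
\end{equation}

\textbf{The effect of the mark}: Let $R$ be the unmarked version of $R^*$, and put
\[
\Delta=\Phi(\eps G(R^*))-\Phi(\eps G(R)).
\]
The two graphs differ only in the labels of block $0$, so only connected tuples of length at most $n$ which meet block $0$ contribute to $\Delta$. Such a tuple lies within the blocks $0,\dots,n-1$. If it meets block $n-1$, then it has length $n$ and exactly one entry in each of these blocks. The labels in these blocks do not depend on the run. The weights in the blocks $0,\dots,n-2$ are rational constants, and those in block $n-1$ are rational affine functions of the input. Hence $\Delta=\Delta(t,\eta)$ is a rational affine function of the input alone, and its coordinates of order less than $n$ are constant.

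Set $\varphi=g+\Delta$. By \eqref{eq:room} we can write $g-\gamma_R(\eps)=\sum_j\gamma_{R^{(j)}}(\lambda_j)$ for some finite unmarked runs and positive numbers, and then the graph \eqref{eq:padded} has $\Phi(G)=g+\Delta(t,\eta)$. Marking does not change weights, so the total weight is $\frac13$.
\end{proof}

For each $t\in\{0,1\}^k$ there is a finite run on $(t,0)$. Fix a corresponding finite graph \eqref{eq:padded}, and call these graphs the \emph{corner graphs}. We will often use the fact that an identity between affine functions of $t$ holds on all of $[0,1]^k$ once it holds at the corners.

\subsection{Recovering a run from a graph}

For $1\le a\le k+1$, let $\xi_a\in F_{e_{n-1}}$ be the coordinate function which gives the $a$-th entry of the input $(t,\eta)$. Let $\tau_a$ be the type of an induced path on $n$ distinct vertices whose labels are, in order,
\[
(e_0^*,1,0),\ (e_1,1,1),\ \dots,\ (e_{n-2},1,n-2),\ (e_{n-1},\xi_a,n-1),
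\]
with phases taken modulo $3$. We call a connected type \emph{visible} if it has order at most $2$ or is one of the $\tau_a$.

\begin{prop}\label{prop:recover}
Let $t\in[0,1]^k$, and let $G_m$ be chain graphs with strictly positive weights such that $\Phi_\tau(G_m)\to\varphi_\tau(t,0)$ for every visible $\tau$. Then $t\in\Run(M)$. If all the $G_m$ are equal to one graph $G$, then $t\in\Acc(M)$, and if this graph is finite, then $t\in\Fin(M)$.
\end{prop}

\begin{proof}
For a block $B$ with instruction $e$, let $w_B\in\R^{F_e}$ list the weights of its vertices, with $0$ for a function which does not occur. Let $W_e\subseteq\R^{F_e}$ be the image of the linear map
\[
(s,\zeta)\mapsto\bigl(sf(0)+f(\zeta)-f(0)\bigr)_{f\in F_e},\qquad s\in\R,\ \zeta\in\R^{2(r+5)}.
\]
If this vector is nonnegative, then by our choice of $F_e$ every coordinate of $\zeta$ lies in $[0,s]$. So a nonzero nonnegative vector in $W_e$ equals $(sf(x,x'))_{f\in F_e}$ for a unique $s>0$ and $(x,x')\in P_e$. We say that it \emph{encodes} the step $(e,x,x')$ at scale $s$.

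Take one copy of $\R^{1+(r+5)}$ for each state of $\widehat M$, and define linear maps $\In,\Out$ from $\R^{F_e}$ to the orthogonal sum of these copies. The map $\In$ extracts the coordinates indexed by the functions $(1,x)$ and places them in the copy of the source of $e$. The map $\Out$ extracts those indexed by $(1,x')$, multiplies them by $\rho_e$, and places them in the copy of the target. As exceptions, $\In=0$ if the source is $c_0$, and $\Out=0$ if the target is $\qend$. If $w$ and $w'$ encode two steps, then $\Out w=\In w'\ne0$ says that the steps are consecutive and that the second scale is $\rho_e$ times the first.

\textbf{Two linear statistics}: For a chain graph $G$, writing $e(B)$ for the instruction of $B$, put
\[
\Err(G)=\sum_B\Bigl(\dist(w_B,W_{e(B)})^2+|\In w_B|^2+|\Out w_B|^2\Bigr)-2\sum_{B\to B'}\langle\Out w_B,\In w_{B'}\rangle .
\]
Expanding the quadratic forms shows that this is a fixed linear combination of the connected statistics of order $2$. Since successors and predecessors are unique, we also have
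\begin{equation}\label{eq:squares}
\begin{aligned}
\Err(G)={}&\sum_B\dist(w_B,W_{e(B)})^2+\sum_{B\to B'}|\Out w_B-\In w_{B'}|^2\\
&+\sum_{B\text{ has no successor}}|\Out w_B|^2+\sum_{B\text{ has no predecessor}}|\In w_B|^2 .
\end{aligned}
\end{equation}
Next, with $w_B(1)$ denoting the coordinate of the constant function, put
\[
\Bal(G)=\sum_{e(B)\in\{e_0,e_0^*\}}w_B(1)-\sum_{e(B)\text{ pays}}w_B(1).
\]
This is a linear combination of the statistics of order $1$.

Both $\Err$ and $\Bal$ vanish on the corner graphs, which are unions of scaled graphs of full runs. In the corner graph of $t$, the vertex labelled $(e_0^*,1,0)$ has weight $\eps$, and $\Phi_{\tau_a}=\kappa t_a$, where $\kappa=\prod_{i=0}^{n-1}\eps2^{-i}$ and $t_{k+1}=0$. Since $\varphi$ is affine, the hypothesis implies that
\begin{equation}\label{eq:limits}
\Err(G_m)\to0,\qquad\Bal(G_m)\to0,\qquad\Phi_{\tau_a}(G_m)\to\kappa t_a,
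\end{equation}
and that for large $m$ the graph $G_m$ has a unique block $B^m_0$ with instruction $e_0^*$, with $w_{B_0^m}(1)\to\eps$.

\textbf{Finding a run}: Let $B^m_{i+1}$ be the successor of $B^m_i$, when there is one. The total weights of the $G_m$ converge, so the vectors $w_B$ are bounded. By \eqref{eq:squares}, along a subsequence $w_{B^m_0}$ converges to a vector which encodes the step $(e_0^*,0,0)$ at scale $\eps$.

Suppose that along a subsequence $B^m_i$ has a fixed instruction whose target is not $\qend$, and that $w_{B^m_i}$ converges to a vector $w$ which encodes a step. Then $\Out w\ne0$, so by \eqref{eq:squares} the block $B^m_{i+1}$ exists for large $m$. Along a further subsequence it has a fixed instruction $e'$, and its vector converges to some $w'\ge0$. By \eqref{eq:squares} again, $w'\in W_{e'}$ and $\In w'=\Out w$. So $w'$ encodes a step which follows the previous one. Continuing for as long as the state $\qend$ is not reached, we obtain a marked run $R^*$, whose step $i$ is encoded at scale $\eps s_i$.

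This run has more than $n$ steps. For large $m$ in the appropriate subsequence, the blocks $B^m_0,\dots,B^m_n$ have distinct instructions, beginning with $e_0^*,e_1,\dots,e_{n-1}$. Since successors are unique, two of $B^m_0,\dots,B^m_{n-1}$ are joined only if they are consecutive. So a tuple has type $\tau_a$ exactly when its entries lie in these blocks, in order, and carry the prescribed functions. Hence $\Phi_{\tau_a}(G_m)$ tends to $\kappa$ times the $a$-th entry of the input of $R^*$. By \eqref{eq:limits} this input is $(t,0)$, and Proposition \ref{prop:debt} gives $t\in\Run(M)$.

\textbf{The run is full when $G_m=G$}: Now $\Err(G)=\Bal(G)=0$. By \eqref{eq:squares} every block encodes a step. Call a block \emph{initial} if the source of its instruction is $c_0$. Every other block has a predecessor, which encodes a preceding step at the same or a larger scale. If we could follow predecessors forever without meeting an initial block, then some block would repeat, because the total weight is finite. The scale would be constant on the resulting cycle, so the cycle would consist of paying steps. This contradicts item 2 of Proposition \ref{prop:debt}.

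Starting from each initial block, follow successors until the state $\qend$ is reached, or forever. By \eqref{eq:squares}, the previous paragraph and the uniqueness of predecessors, this partitions the blocks into sequences of distinct blocks. Each sequence encodes a run $R$, with all scales multiplied by some $\lambda_R>0$, and one of these runs is $R^*$. Therefore
\[
0=\Bal(G)=\sum_R\lambda_R\Bigl(1-\sum_{\text{step $i$ of $R$ pays}}s_i\Bigr).
\]
All the terms are nonnegative, so all these runs are full. In particular $R^*$ is full, and it is finite if $G$ is. Item 3 of Proposition \ref{prop:debt} finishes the proof.
\end{proof}

\subsection{From graphs to metric spaces}

For approximable laws we will use the following routine sampling argument.

\begin{prop}\label{prop:sample}
Let $n\ge3$. A law $\theta\in\Laws_{n,N}$ is approximable if and only if for every $m\ge n$ there is a pseudometric on $\{1,\dots,m\}$ such that
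\begin{enumerate}
\item the distance vector of every $n$-tuple of distinct indices lies in $\supp\theta$;
\item its $n$-point law under the uniform measure is within Euclidean distance $4n/\sqrt m$ of $\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
If such pseudometrics exist, identify points at distance $0$ to get finite spaces whose laws tend to $\theta$. Conversely, let $\theta$ be approximable. The vectors in its support satisfy the triangle inequalities, since these are closed conditions. Take a space whose law is close to $\theta$, round its distances to the nearest element of $\{0,\dots,N\}$, and let $\theta'$ be the law of the rounded distance vector. We may arrange that $\|\theta'-\theta\|\le n/\sqrt m$ and that $\theta'$ gives mass at most $1/(2m^n)$ to the complement of $\supp\theta$.

Sample $m$ independent points. With probability at least $\frac12$ their rounded distances satisfy item 1, and then they form a pseudometric. Their $n$-point law $\widehat\theta$ is the average of the point masses $\delta_I$ at the distance vectors of the tuples $I\in\{1,\dots,m\}^n$. The quantity $\E\langle\delta_I-\theta',\delta_J-\theta'\rangle$ is always at most $2$, and it vanishes when the $2n$ indices of $I$ and $J$ are distinct. Hence
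\[
\E\|\widehat\theta-\theta'\|^2\le\frac2m\binom{2n}2\le\frac{4n^2}m,
\]
and $\|\widehat\theta-\theta'\|>3n/\sqrt m$ has probability at most $\frac49$. Some sample therefore satisfies both items.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:simulation}]
\textbf{The spaces}: Identify the labels with distinct integers which are larger than $|\Lambda|$ and congruent to $1$ modulo $4$. Let $N$ be twice the largest label. Given a chain graph $G$ of total weight $\frac13$, let $S(G)$ consist of the vertices of $G$, with their weights as masses, and one more point $o$ of mass $\frac23$. For distinct vertices $v,v'$ put
\begin{equation}\label{eq:metric}
d(o,v)=\ell(v),\qquad d(v,v')=\ell(v)+\ell(v')-2\cdot\one_{\{v\text{ and }v'\text{ are adjacent}\}}.
\end{equation}
The degree of $v$ is at most $|\Lambda|<\ell(v)$. Let $T_v$ be the set of edges at $v$, padded with new elements, private to $v$, until it has size $\ell(v)$. Let $T_o=\emptyset$. Then for all $v,v'\in S(G)$,
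\begin{equation}\label{eq:hamming}
d(v,v')=|T_v\mathbin{\triangle}T_{v'}|.
\end{equation}
So $d$ is a metric. It is complete and separable, since it is integer valued and $S(G)$ is countable.

A distance in $S(G)$ is odd exactly when it joins $o$ to a vertex. Two distinct vertices are adjacent exactly when their distance is divisible by $4$. The distances between three distinct vertices therefore determine the pairwise sums of their labels, and hence the labels themselves.

\textbf{The laws}: The distance vector of $n$ points of $S(G)$ is determined by the positions at which $o$ occurs and by the type of the remaining tuple. By ($*$), the $n$-point law of $S(G)$ is $\Pi(\Phi(G))$ for a fixed polynomial map $\Pi$ with rational coefficients, in which the coordinates of order $n$ occur only in monomials of degree one. The other coordinates of $\varphi$ are constant, so
\[
\theta_{t,\eta}=\Pi(\varphi(t,\eta))
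\]
is a rational affine function of $(t,\eta)$. Set $\theta_t=\theta_{t,0}$. For $t\in\{0,1\}^k$ this is the law of the \emph{corner space} $S(G)$, where $G$ is the corner graph of $t$. Every $\theta_t$ is a convex combination of these laws, so $\theta_t\in\Laws_{n,N}$. The $(n-1)$-point law of $S(G)$ depends only on the statistics of order less than $n$. It is thus the same for all corner spaces, and the marginal of $\theta_t$ is constant.

The visible statistics of $G$ are linear functions of the $n$-point law of $S(G)$. Indeed, by the observations following \eqref{eq:hamming},
\begin{equation}\label{eq:visible}
\Phi_\tau(G)=\begin{cases}
\frac34\p[d_{12}=\ell]&\text{one entry, labelled }\ell,\\[2pt]
\frac32\p[d_{12}=0,\ d_{13}=\ell]-\frac12\p[d_{12}=\ell]&\text{two equal entries, labelled }\ell,\\[2pt]
\frac32\p[d_{13}=\ell,\ d_{23}=\ell',\ d_{12}=\ell+\ell'-2]&\text{two adjacent entries, labelled }\ell,\ell',\\[2pt]
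\p[(d_{ij})\text{ is the distance vector of }\tau_a]&\tau=\tau_a.
\end{cases}
\end{equation}
Write $L_\tau$ for the linear functional on the right. Then $L_\tau(\theta_t)=\varphi_\tau(t,0)$ at the corners, and hence for all $t$. In particular $L_{\tau_a}(\theta_t)=\kappa t_a$, so $t\mapsto\theta_t$ is injective.

\textbf{From runs to spaces}: If $t\in\Acc(M)$, then Propositions \ref{prop:debt} and \ref{prop:hide} give a graph $G$ such that $S(G)$ achieves $\theta_t$. If $t\in\Fin(M)$, this space can be taken finite. If $t\in\Run(M)\setminus\Fin(M)$, then by item 4 of Proposition \ref{prop:debt} there are finite runs on inputs $(t,\eta_m)$ with $\eta_m\to0$. The laws $\theta_{t,\eta_m}$ are then feasible and converge to $\theta_t$.

\textbf{From spaces to graphs}: Call a finite or countable measured metric space \emph{admissible} if all its points have positive mass, and every triple of its points, with repetitions allowed, has the same distances as some triple in a corner space. Let $(S_m,d,\mu_m)$ be admissible spaces whose $n$-point laws converge to $\theta_t$. We construct from them graphs which satisfy the hypothesis of Proposition \ref{prop:recover}.

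Every triangle in $S_m$ has even perimeter. So $S_m$ splits into two parts, with even distances within each part and odd distances between them. Let $S_m^+$ be a part of mass $\pi_m\ge\frac12$, and let $S_m^-$ be the other. Let $\alpha_m$ and $\beta_m$ be the probabilities that $X_1$ and $X_2$ are distinct points of $S_m^+$ and of $S_m^-$, respectively. Writing $H$ for the event that $d_{12}$ is even and positive, we have
\[
\p[d_{12}\text{ odd}]=2\pi_m(1-\pi_m),\qquad\p[H]=\alpha_m+\beta_m,\qquad\p[H,\ d_{13}\text{ odd}]=(1-\pi_m)\alpha_m+\pi_m\beta_m .
\]
In the corner spaces, and hence under $\theta_t$, we have $\p[d_{12}\text{ odd}]=\frac49$ and $\p[H,\ d_{13}\text{ odd}]=\frac23\p[H]$. It follows that $\pi_m\to\frac23$, and that
\[
(2\pi_m-1)\alpha_m=\pi_m\p[H]-\p[H,\ d_{13}\text{ odd}]\to0.
\]
Let $o_m$ be a point of largest mass in $S_m^+$. Then $\pi_m^2-\alpha_m\le\pi_m\,\mu_m(\{o_m\})$. So $\mu_m(\{o_m\})\to\frac23$, and the mass of the rest of $S_m^+$ tends to $0$.

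Let $G_m$ be the graph on $S_m^-$ with weights given by $\mu_m$ and labels $\ell(v)=d(o_m,v)$, in which distinct vertices are adjacent when their distance is divisible by $4$. The numbers $d(o_m,v)$ are indeed labels, being odd distances which occur in a corner space. For distinct $v,v'\in S_m^-$, the triple $(o_m,v,v')$ matches a triple in a corner space, and by parity $o_m$ is matched to $o$. So \eqref{eq:metric} holds on $S_m^-\cup\{o_m\}$, and $v,v'$ induce the same labelled subgraph as two vertices of a corner graph. Three distinct vertices of $G_m$ match three distinct vertices of a corner graph, with the same adjacencies and labels, since the distances determine these. Thus $G_m$ is a chain graph.

The formulas \eqref{eq:visible} hold for $G_m$ and $S_m$ up to errors which tend to $0$, since $\mu_m(\{o_m\})\to\frac23$ and $\mu_m(S_m^+\setminus\{o_m\})\to0$. Therefore $\Phi_\tau(G_m)\to L_\tau(\theta_t)=\varphi_\tau(t,0)$ for every visible $\tau$, as required.

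\textbf{From spaces to runs}: Every vector in $\supp\theta_t$ occurs in a corner space. If $\theta_t$ is approximable, take the pseudometrics of Proposition \ref{prop:sample} and identify points at distance $0$. The resulting spaces are admissible, so $t\in\Run(M)$ by Proposition \ref{prop:recover}.

Suppose that $(S,d,\mu)$ achieves $\theta_t$. By separability we may replace $S$ by the support of $\mu$. By continuity of $d$, the distance vector of every $n$-tuple then lies in $\supp\theta_t$. In particular all distances are integers, so $S$ is discrete and countable, and each point has positive mass. Hence $S$ is admissible. Applying the above construction with $S_m=S$, and the same choices for every $m$, gives $t\in\Acc(M)$. If the space is compact, then its support is finite, and $t\in\Fin(M)$.
\end{proof}

\begin{rem}
In the proof of Theorem \ref{thm:universal}, the law attached to $(t,u_O)$ is a convex combination of those attached to $(t,0)$ and $(t,1)$, and both of these are achieved by finite spaces. So every $\theta_t$ is achieved by a \emph{random} finite space, in the sense considered in \cite{ABC}. In particular, no linear inequality valid for feasible laws can detect that $\theta_t$ is not feasible.
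\end{rem}

\section{Proof of Theorem \ref{thm:decide}}\label{sec:decide}

The map in Proposition \ref{prop:simulation} has finitely many coefficients, all rational. For a fixed machine with one input, $j\mapsto\theta_{2^{-j}}$ is therefore a computable sequence of rational laws. These sequences will be our reductions.

\begin{proof}[Proof of Theorem \ref{thm:decide}]
\textbf{Upper bounds}: As we saw, a space which achieves a law $\theta\in\Laws_{n,N}$ has a countable support with integer distances, and this support is finite if the space is compact. For a given finite metric space, the existence of masses which give the law $\theta$ is a first-order statement about the reals, and is decidable by Tarski's theorem \cite{Tarski}. Searching through all finite metrics with values in $\{0,\dots,N\}$ shows that the first set is $\Sigma^0_1$. The criterion of Proposition \ref{prop:sample} is decidable for each $m$, so the second set is $\Pi^0_1$.

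Finally, $\theta$ is feasible if and only if there are a pseudometric $d:\N^2\to\{0,\dots,N\}$ and masses $p\in[0,1]^\N$ with $\sum p_i=1$ whose $n$-point law is $\theta$. These conditions on $(\theta,d,p)$ are arithmetical, and in particular Borel. So the third set is $\Sigma^1_1$, and the set of all feasible laws in $\Laws_{n,N}$ is analytic.

\textbf{Lower bounds}: We use three machines with one input $t$. Each may halt at once when $t=0$ or $t=1$, so Proposition \ref{prop:simulation} applies to it. On the input $t=2^{-j}$ with $j\ge1$, each treats its input register as a counter holding $j$.

The machine $M_1$ simulates the $j$-th Turing machine and halts when it does. The machine $M_2$ performs the same simulation, but gets stuck instead of halting. Then $2^{-j}\in\Fin(M_1)$ if and only if the $j$-th Turing machine halts, and $2^{-j}\in\Run(M_2)$ if and only if it does not.

By Kleene's normal form \cite[Chapter 16]{Rogers}, there is a computable relation $T$ between integers and finite words such that
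\[
J=\{j\ge1\mid\text{there is an $\omega$ such that }T(j,\omega|m)\text{ holds for all }m\ge1\}
\]
is $\Sigma^1_1$-complete. As before, we may let $\omega$ range over strictly increasing sequences. The machine $M_3$ builds a word $\nu$ in rounds, as in the proof of Theorem \ref{thm:universal}, but the second part of each round is now to get stuck unless $\nu$ is empty or $T(j,\nu)$ holds. Then $2^{-j}\in\Acc(M_3)$ if and only if $j\in J$.

Proposition \ref{prop:simulation} turns these equivalences into the three reductions. Take $N$ to be the largest of the three integers that it provides.
\end{proof}

\section{Proof of Theorem \ref{thm:density}}\label{sec:density}

We replace each point by a small Euclidean ball. This smooths the law, while the original space can still be recovered by collapsing clusters of nearby points.

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $\theta_t\in\Laws_{n,N}$ be the laws constructed in the proof of Theorem \ref{thm:universal}, with $k=1$ and $K=[0,1]$. Let $Y_1,\dots,Y_n$ be independent and uniform in a ball of diameter $\delta=1/(2\sqrt N)$ in $\R^n$. The vector $(|Y_i-Y_j|^2)_{i<j}$ has a density. Indeed, it is an invertible linear function of the Gram matrix of the vectors $Y_i-Y_n$, $i<n$, and the map $Z\mapsto Z^{\mathsf T}Z$ into the symmetric matrices is a submersion at every $n\times(n-1)$ matrix of full rank. Hence, if $D\sim\theta_t$ is independent of the $Y_i$, then
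\[
\Bigl(\sqrt{D_{ij}+|Y_i-Y_j|^2}\Bigr)_{i<j}
\]
has a compactly supported density $f_t$. Since $\theta_t$ is affine in $t$, we have $f_t=(1-t)f_0+tf_1$.

If $t\in A$, then $\theta_t$ is achieved by a space $S(G)$. By \eqref{eq:hamming}, its metric is $d(v,v')=\|\one_{T_v}-\one_{T_{v'}}\|_2^2$. Let $X$ be a sample from $S(G)$, independent of $Y_1$. The law of $(\one_{T_X},Y_1)$ on $\ell^2\oplus\R^n\cong\ell^2$ then achieves $f_t$.

Conversely, suppose that $(S,d,\mu)$ achieves $f_t$, where $\mu$ has full support. The closed intervals $I_a=[\sqrt a,\sqrt a+\delta]$, $a=0,\dots,N$, are pairwise disjoint. The distance vector of every $n$-tuple in $S$ lies in $\prod_{i<j}I_{a_{ij}}$ for some $(a_{ij})\in\supp\theta_t$. So we may define $d'(x,y)=a$ when $d(x,y)\in I_a$, and $d'$ is a pseudometric, because the vectors in $\supp\theta_t$ satisfy the triangle inequalities. The classes of the relation $d'=0$ are open in $S$, so there are countably many of them. The quotient, with the metric $d'$ and the image of $\mu$, achieves $\theta_t$. Hence $t\in A$.
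\end{proof}

\begin{rem}
The failure of Borelness is particular to finite samples. Measured metric spaces, up to measure-preserving isometry of their supports, form a Polish space in the Gromov-weak topology \cite{GPW}. The law of the infinite array $(d(X_i,X_j))_{i,j\in\N}$ is a continuous function on this space, and it is injective by Gromov's reconstruction theorem \cite{Gromov}. By the Lusin--Suslin theorem \cite[Theorem 15.1]{Kechris}, the feasible laws of infinite arrays form a Borel set.
\end{rem}

\end{document}
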